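\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Ber}{\mathcal{B}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arccosh}{arccosh}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title[The Remez problem in two variables]{The Remez problem for trigonometric polynomials of two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a trigonometric polynomial of degree $n$ in each of two variables is bounded by $1$ outside a set of area $s$. We find the largest possible value of its uniform norm for all $n$ and $s$ and describe all extremal polynomials. In one variable this was done by Tikhonov and Yuditskii in 2020. We also solve the same problem for entire functions with spectrum in a square or in a three-dimensional cube, which gives the exact exponent in Nazarov's uncertainty principle for such spectra.
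\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/2\pi\Z$ and let $N\ge1$ be an integer. Denote by $\Pol_N(\T^d)$ the space of functions
\begin{gather*}
F(x)=\sum_{k\in\{0,\dots,N\}^d}c_ke^{ik\cdot x},\qquad c_k\in\Cm .
\end{gather*}
For $N=2n$ these are, up to a unimodular factor, the trigonometric polynomials of degree at most $n$ in each variable. The Remez problem on the torus asks for the value of
\begin{gather}\label{eq: Remez constant}
R_d(N,s)=\sup\Big\{\max_{\T^d}|F|\colon F\in\Pol_N(\T^d),\ \big|\{|F|>1\}\big|\le s\Big\},\qquad 0<s<(2\pi)^d .
\end{gather}
Remez \cite{Remez} solved the corresponding problem for algebraic polynomials on an interval, and Brudnyi and Ganzburg \cite{BG} extended his theorem to convex bodies. The periodic case took much longer. After many estimates, see for instance \cite{Erdelyi} and \cite{NT}, Tikhonov and Yuditskii \cite{TY} proved that
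\begin{gather}\label{eq: TY}
R_1(N,s)=T_N(\sec(s/4)),
\end{gather}
where $T_N$ is the Chebyshev polynomial of the first kind. They also showed that the only extremal polynomials are
\begin{gather}\label{eq: TY extremal}
c\,e^{iNx/2}\,T_N\Big(\sec\frac s4\,\cos\frac{x-x_0}{2}\Big),\qquad |c|=1,\quad x_0\in\R .
\end{gather}

In several variables, upper bounds for \eqref{eq: Remez constant} were given by Ditzian and Prymak \cite{DP} and by Nursultanov and Tikhonov \cite{NT}; see also \cite{TT} for other spectra. For $d=2$ and small $s$ the estimate in \cite{NT} reads $R_2(2n,s)\le e^{4n\sqrt s}$. To our knowledge, the value of $R_2(N,s)$ was not known, and neither was the best constant in this exponent.
\medskip

In this paper we solve the problem for $d=2$. For $\lambda\ge1$ put
\begin{gather*}
D_\lambda=\Big\{(x,y)\in[-\pi,\pi]^2\colon \lambda\cos\frac x2\cos\frac y2>1\Big\}.
\end{gather*}
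The area of $D_\lambda$ is continuous and strictly increasing in $\lambda$, and its range is $[0,4\pi^2)$. Theorem \ref{thm: torus} below says that for all $N$ and $s$ we have
\begin{gather}\label{eq: answer}
R_2(N,s)=T_N(\lambda),\qquad\text{where }|D_\lambda|=s,
\end{gather}
and that the extremal polynomial is unique up to translations and unimodular constants. In particular, the correct constant in the exponent as $s\to0$ is $1/\sqrt\pi$ in place of $4$.

Iterating \eqref{eq: TY} does not give \eqref{eq: answer}, because each application of \eqref{eq: TY} uses one level set and different levels have different extremal polynomials. We prove that a single polynomial \eqref{eq: TY extremal} minimizes, among real polynomials with the same maximum, the integrals of all truncations of $\arccosh\max(|F|,1)$, see Proposition \ref{prop: truncations}. The proof is a symmetrization argument in the tradition of Baernstein's star function \cite{Baernstein} and of comparison theorems for the fractional Laplacian, see \cite{DV}. The lower bound that \eqref{eq: TY} gives for the length of a section turns out to be a positive combination of these truncations.
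\medskip

We also treat the nonperiodic problem. Let $f$ be a bounded function on $\R^d$ with spectrum in $[-\sigma,\sigma]^d$, and let $|f|\le1$ outside a set having the volume of a ball of radius $r$. Theorem \ref{thm: entire} gives the sharp bound $|f|\le\cosh\sigma r$ for $d\le3$. Thus the ball is an extremal set although the spectrum is a cube. This is special to low dimensions: the bound fails for $d\ge219$. We do not determine the exact threshold, and we do not find $R_d(N,s)$ for $d\ge3$.

One reason to study the nonperiodic problem is the uncertainty principle. For sets $S,\Sigma\subset\R^d$ of finite measure let $A(S,\Sigma)$ be the least constant in
\begin{gather}\label{eq: AB}
\|f\|_{L^2(\R^d)}^2\le A(S,\Sigma)\Big(\int_{\R^d\setminus S}|f|^2+\int_{\R^d\setminus\Sigma}|\hat f|^2\Big),\qquad f\in L^2(\R^d).
\end{gather}
Nazarov \cite{Nazarov} proved that $A\le Ce^{C|S||\Sigma|}$ when $d=1$. Jaming \cite{Jaming} obtained the bound $C\exp(C(|S||\Sigma|)^{1/d})$, with an unspecified $C=C(d)$, when one of the sets is convex. Abreu and Speckbacher \cite{AS} recently showed that for $d=1$ and an interval $\Sigma$ the extremal sets $S$ are intervals. In Theorem \ref{thm: uncertainty} we find the exact constant in Jaming's exponent for parallelograms and three-dimensional parallelepipeds.
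\medskip

\paragraph*{\textbf{Notation.}}
We write $|E|$ for the Lebesgue measure of $E$ and $\omega_d$ for the volume of the unit ball. The Fourier transform is $\hat f(\xi)=(2\pi)^{-d/2}\int f(x)e^{-ix\cdot\xi}dx$, and the spectrum of $f$ is the support of $\hat f$. We identify $\T$ with $[-\pi,\pi]$ and use the periodic Poisson kernel
\begin{gather*}
P_h(x)=\frac1{2\pi}\,\frac{\sinh h}{\cosh h-\cos x},\qquad h>0 .
\end{gather*}
The Green function of $\Cm\setminus[-1,1]$ with pole at infinity, extended by zero to $[-1,1]$, is denoted by
\begin{gather*}
G(w)=\log\big|w+\sqrt{w^2-1}\big| .
\end{gather*}
It is even, continuous and subharmonic in $\Cm$, and $G(w)-\log^+|w|$ is bounded. For real $w$ we have $G(w)=\arccosh\max(|w|,1)$. Recall also that $T_N(\cosh M)=\cosh NM$.

\section{Upper bounds}

\subsection{Polynomials on the torus}

\begin{thm}\label{thm: torus}
Let $N\ge1$, $0<s<4\pi^2$, and define $\lambda>1$ by $|D_\lambda|=s$. If $F\in\Pol_N(\T^2)$ satisfies $|F|\le1$ outside a set of measure $s$, then
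\begin{gather}\label{eq: main}
\max_{\T^2}|F|\le T_N(\lambda).
\end{gather}
Equality holds if and only if, up to a translation and a unimodular constant factor, $F$ coincides with
\begin{gather}\label{eq: extremal}
F_\lambda(x,y)=e^{iN(x+y)/2}\,T_N\Big(\lambda\cos\frac x2\cos\frac y2\Big).
\end{gather}
\end{thm}

Here we prove \eqref{eq: main}. The statement about equality is proved in Section \ref{sect: extremal}.

Let us call a continuous function $u\colon\T\to[0,\infty)$ \emph{admissible} if
\begin{gather}\label{eq: admissible}
u\le P_h*u+h/2\qquad\text{on $\T$ for all }h>0 .
\end{gather}
The next lemma is the only property of polynomials needed for \eqref{eq: main}. Its proof is postponed to Section \ref{sect: auxiliary}.

\begin{lemma}\label{lemma: admissible}
If $g(x)=\sum_{k=0}^Nc_ke^{i(k-N/2)x}$, then $G(g)/N$ is an admissible function on $\T$.
\end{lemma}

The polynomials \eqref{eq: TY extremal} correspond to the functions
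\begin{gather*}
u_M(x)=G\Big(\cosh M\,\cos\frac x2\Big),\qquad M\ge0 .
\end{gather*}
We have $u_M(0)=M$, and $\{u_M>0\}$ is the interval centered at the origin of length
\begin{gather*}
\Phi(M)=4\arccos\frac1{\cosh M}.
\end{gather*}
Since $\Phi(0)=0$ and $\Phi'(v)=4/\cosh v$, we can write
\begin{gather}\label{eq: Phi}
\Phi(v)=\int_0^\infty\min(v,t)\,\frac{4\sinh t}{\cosh^2t}\,dt,\qquad v\ge0 .
\end{gather}

\begin{prop}\label{prop: truncations}
Let $u$ be admissible and $0\le M\le\max_\T u$. Then
\begin{gather}\label{eq: truncations}
\int_\T\min(u,t)\,dx\ge\int_\T\min(u_M,t)\,dx\qquad\text{for all }t>0 .
\end{gather}
Consequently,
\begin{gather}
\label{eq: length}
|\{u>0\}|\ge\Phi(M),
\\
\label{eq: Phi integral}
\int_\T\Phi(u)\,dx\ge\int_\T\Phi(u_M)\,dx=|D_{\cosh M}| .
\end{gather}
If equality holds in \eqref{eq: Phi integral}, then it holds in \eqref{eq: length}.
\end{prop}

For a bounded non-negative function $f$ on $\T$ let $f^\#$ be its rearrangement that is even and non-increasing on $[0,\pi]$. The kernel $P_h$ has both of these properties. Hence the Riesz rearrangement inequality on the circle, see \cite{BT}, gives
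\begin{gather}\label{eq: Riesz}
\int_\T f_1\,(P_h*f_2)\,dx\le\int_\T f_1^\#\,(P_h*f_2^\#)\,dx
\end{gather}
for all such functions $f_1,f_2$.

\begin{proof}[Proof of Proposition \ref{prop: truncations}]
The right-hand side of \eqref{eq: truncations} is continuous in $M$ and vanishes at $M=0$. So in proving \eqref{eq: truncations} we may assume that $0<M<\max u$. Put
\begin{gather*}
a=\Phi(M)/2,\qquad w=u^\#-u_M,\qquad I(\theta)=\int_{-\theta}^{\theta}w\,dx,\quad 0\le\theta\le\pi .
\end{gather*}
We are going to show that
\begin{gather}\label{eq: I}
I(\theta)\le I(\pi),\qquad 0\le\theta\le\pi .
\end{gather}
Suppose that this is false. The function $I$ does not decrease on $[a,\pi]$, where $u_M=0$. Also, $I(0)=0$ and $w>0$ near the origin. Therefore $I$ attains its maximum over $[0,\pi]$ at some $b\in(0,a)$, and $I(b)>0$.

Choose $E\subset\T$ with $|E|=2b$ and $\int_Eu=\int_{-b}^bu^\#$. Integrating \eqref{eq: admissible} over $E$ and applying \eqref{eq: Riesz}, we obtain
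\begin{gather}\label{eq: rearranged}
\int_{-b}^b\big(u^\#-P_h*u^\#\big)\,dx\le bh .
\end{gather}

Next consider $U(z)=G(\cosh M\cos(z/2))$. This function is continuous and $2\pi$-periodic, and $U(z)-|\Im z|/2$ is bounded. The argument of $G$ does not lie in $[-1,1]$ when $z\notin\R$ or $z\in(-a,a)$, so $U$ is harmonic near all such points. It follows that
\begin{gather*}
U(x+ih)=(P_h*u_M)(x)+h/2,\qquad h>0 .
\end{gather*}
The symmetry $U(\bar z)=U(z)$ shows that the vertical derivative of $U$ vanishes on $(-a,a)$. Thus $U(x+ih)=u_M(x)+O(h^2)$ uniformly on $[-b,b]$, and
\begin{gather*}
\int_{-b}^b\big(u_M-P_h*u_M\big)\,dx=bh+O(h^2),\qquad h\to0 .
\end{gather*}
Subtracting this from \eqref{eq: rearranged} gives
\begin{gather}\label{eq: small}
I(b)-\int_\T w\,q_h\,dx\le O(h^2),\qquad\text{where } q_h=P_h*\mathbf 1_{[-b,b]} .
\end{gather}

The function $q_h$ is even and positive, and $q_h'(\theta)=P_h(\theta+b)-P_h(\theta-b)\le0$ on $[0,\pi]$. Integration by parts and the maximality of $I(b)$ yield
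\begin{gather*}
\int_\T w\,q_h\,dx=\int_0^\pi I'q_h\,d\theta=I(\pi)q_h(\pi)-\int_0^\pi Iq_h'\,d\theta\le I(b)\,q_h(0).
\end{gather*}
Since $P_h\ge\tanh(h/2)/(2\pi)$, the left-hand side of \eqref{eq: small} is at least
\begin{gather*}
I(b)\big(1-q_h(0)\big)=I(b)\int_{b<|x|<\pi}P_h\,dx\ge I(b)\Big(1-\frac b\pi\Big)\tanh\frac h2 .
\end{gather*}
This contradicts \eqref{eq: small} for small $h$, so \eqref{eq: I} is proved.

Now fix $t>0$ and let $2\theta=|\{u>t\}|$. Inequality \eqref{eq: I} says that the integral of $w$ over $\{\theta<|x|<\pi\}$ is non-negative. Hence
\begin{gather*}
\int_\T\min(u,t)\,dx=2\theta t+\int_{\theta<|x|<\pi}u^\#\,dx\ge2\theta t+\int_{\theta<|x|<\pi}u_M\,dx\ge\int_\T\min(u_M,t)\,dx,
\end{gather*}
which is \eqref{eq: truncations}.

To get \eqref{eq: length}, divide \eqref{eq: truncations} by $t$ and let $t\to0$. The inequality in \eqref{eq: Phi integral} follows from \eqref{eq: truncations} and \eqref{eq: Phi}. The identity there holds because $\Phi(u_M(x))$ is the length of the vertical section of $D_{\cosh M}$ at $x$. Finally, the weight in \eqref{eq: Phi} is strictly positive and both sides of \eqref{eq: truncations} are continuous in $t$. Thus equality in \eqref{eq: Phi integral} forces equality in \eqref{eq: truncations} for every $t$, and then in \eqref{eq: length}.
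\end{proof}

\subsection{Proof of the inequality in Theorem \ref{thm: torus}}\label{sect: proof}
There is nothing to prove if $\max|F|\le1$. Otherwise, after a translation and a multiplication by a unimodular constant, we have
\begin{gather*}
F(0,0)=\max_{\T^2}|F|=\cosh NM,\qquad M>0 .
\end{gather*}
Define
\begin{gather*}
g(x,y)=\Re\big(e^{-iN(x+y)/2}F(x,y)\big),\qquad u=G(g)/N .
\end{gather*}
The set of frequencies $\{k-N/2\colon 0\le k\le N\}$ is symmetric, so Lemma \ref{lemma: admissible} applies to $g$ in each variable. Thus all horizontal and vertical sections of $u$ are admissible. Moreover, $u(0,0)=M$. Since $g$ is real, $u>0$ implies $|F|\ge|g|>1$.

We use \eqref{eq: length} on every vertical circle and then \eqref{eq: Phi integral} on the circle $y=0$:
\begin{gather}\label{eq: chain}
|D_\lambda|\ge\int_\T\big|\{y\colon|F(x,y)|>1\}\big|\,dx\ge\int_\T\Phi(u(x,0))\,dx\ge|D_{\cosh M}| .
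\end{gather}
Therefore $\cosh M\le\lambda$ and $\max|F|=T_N(\cosh M)\le T_N(\lambda)$. \qed

\subsection{Entire functions}
Let $\Ber_\sigma(\R^d)$ be the space of bounded continuous functions with spectrum in $[-\sigma,\sigma]^d$. By the Paley--Wiener--Schwartz and Phragm\'en--Lindel\"of theorems, these are exactly the restrictions to $\R^d$ of the entire functions that satisfy
\begin{gather}\label{eq: growth}
|f(z)|\le C\exp\big(\sigma|\Im z_1|+\dots+\sigma|\Im z_d|\big).
\end{gather}
In particular, fixing some of the variables at real values preserves the class.

\begin{thm}\label{thm: entire}
Let $d\in\{1,2,3\}$ and $\sigma,r>0$. If $f\in\Ber_\sigma(\R^d)$ satisfies $|f|\le1$ outside a set of measure $\omega_dr^d$, then
\begin{gather*}
\sup_{\R^d}|f|\le\cosh\sigma r .
\end{gather*}
Equality holds for $f(x)=\cos\big(\sigma\sqrt{|x|^2-r^2}\big)$.
\end{thm}

The case $d=1$ is a limiting form of \eqref{eq: TY} and is not new. We state it in the form that we need and derive it in Section \ref{sect: auxiliary}.

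\begin{lemma}\label{lemma: line}
If $g\in\Ber_1(\R)$ is real-valued, then $|\{x\in\R\colon|g(x)|>1\}|\ge2G(g(0))$.
\end{lemma}

To pass to higher dimensions we apply the Poisson--Jensen inequality on a family of analytic discs whose boundaries lie in $\R^2$. Discs of this kind are a familiar tool in the pluripotential theory of real sets, compare the inscribed ellipses in \cite{BLMR}.

\begin{lemma}\label{lemma: discs}
Let $g\in\Ber_1(\R^2)$ and $u=G(g)$. For all $\alpha,\beta\ge0$ we have
\begin{gather}\label{eq: discs}
u(0,0)\le\alpha+\beta+\frac1{2\pi}\int_{-\pi}^{\pi}u\Big(\frac\alpha{\sin\theta},\frac\beta{\cos\theta}\Big)\,d\theta .
\end{gather}
\end{lemma}

\begin{proof}
For $|\zeta|<1$ put
\begin{gather*}
\psi(\zeta)=\frac{2i\zeta}{\zeta^2-1},\qquad p(\zeta)=\Re\frac{1+\zeta}{1-\zeta},\qquad H(\zeta)=\frac{p(\zeta)+p(-\zeta)}2 .
\end{gather*}
We have $p>0$ and $\Im\psi(\zeta)=(p(-\zeta)-p(\zeta))/2$, whence $|\Im\psi|\le H$. The function $H$ is harmonic, $H(0)=1$, and $H$ vanishes on the unit circle away from $\pm1$. By \eqref{eq: growth}, the subharmonic function
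\begin{gather*}
V(\zeta)=G\big(g(\alpha\psi(\zeta),\beta\psi(i\zeta))\big)-\alpha H(\zeta)-\beta H(i\zeta)
\end{gather*}
is bounded above in the disc. It extends continuously to the boundary except at the points $\pm1,\pm i$. So $V(0)$ does not exceed the mean of the boundary values of $V$. Since $\psi(0)=0$, $\psi(e^{i\theta})=1/\sin\theta$ and $\psi(ie^{i\theta})=1/\cos\theta$, this is \eqref{eq: discs}.
\end{proof}

\begin{lemma}\label{lemma: integrals}
Let $k\in\{1,2\}$, $g\in\Ber_1(\R^k)$, $u=G(g)$ and $M=u(0)$. Then
\begin{gather*}
\int_{\R^k}u\,dx\ge\frac{\omega_{k+1}}2M^{k+1} .
\end{gather*}
\end{lemma}

\begin{proof}
We may assume $M>0$. For $k=1$ regard $g$ as a function of two variables that does not depend on the second one. Take $\beta=0$ in \eqref{eq: discs} and average over $\alpha\in(0,M)$. After the substitution $x=\alpha/\sin\theta$, the angles $\theta$ and $-\theta$ give integrals over subsets of opposite half-lines. As $u\ge0$, we get
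\begin{gather*}
M\le\frac M2+\frac1{2\pi M}\int_0^\pi\sin\theta\,d\theta\int_\R u\,dx=\frac M2+\frac1{\pi M}\int_\R u\,dx .
\end{gather*}
Hence $\int_\R u\ge\pi M^2/2$.

For $k=2$ average \eqref{eq: discs} over the triangle $\alpha,\beta>0$, $\alpha+\beta<M$. Its area is $M^2/2$ and the mean value of $\alpha+\beta$ on it is $2M/3$. Substitute $x_1=\alpha/\sin\theta$, $x_2=\beta/\cos\theta$. The four angles with the same $|\sin\theta|$ give integrals over subsets of the four quadrants. Therefore
\begin{gather*}
M\le\frac{2M}3+\frac1{\pi M^2}\int_0^{\pi/2}\sin\theta\cos\theta\,d\theta\int_{\R^2}u\,dx=\frac{2M}3+\frac1{2\pi M^2}\int_{\R^2}u\,dx,
\end{gather*}
that is, $\int_{\R^2}u\ge2\pi M^3/3$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm: entire}]
By dilation and translation it is enough to take $\sigma=1$ and to estimate $|f(0)|$. We may assume that $f(0)=\cosh M$ with $M>0$. The function $g=\Re f$ on $\R^d$ belongs to $\Ber_1(\R^d)$. For $d=1$ Lemma \ref{lemma: line} gives $2r\ge2M$. For $d=2,3$ we apply this lemma on all lines parallel to the last coordinate axis and then use Lemma \ref{lemma: integrals} with $k=d-1$:
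\begin{gather*}
\omega_dr^d\ge|\{|g|>1\}|\ge2\int_{\R^{d-1}}G(g(x',0))\,dx'\ge\omega_dM^d .
\end{gather*}
In all cases $M\le r$.
\end{proof}

\section{Lower bounds}

\subsection{Extremal polynomials}\label{sect: extremal}
We finish the proof of Theorem \ref{thm: torus}. The polynomial $T_N$ contains only the powers $m\le N$ with $m\equiv N\pmod 2$. For these $m$ the function $e^{iNx/2}\cos^m(x/2)$ belongs to $\Pol_N(\T)$. Hence the function $F_\lambda$ in \eqref{eq: extremal} belongs to $\Pol_N(\T^2)$. It satisfies $\{|F_\lambda|>1\}=D_\lambda$ and $F_\lambda(0,0)=T_N(\lambda)$, so equality in \eqref{eq: main} is attained.

Conversely, let $F$ give equality in \eqref{eq: main}. Normalize it and define $g$, $u$, $M$ as in Section \ref{sect: proof}. Then $\cosh M=\lambda$ and all inequalities in \eqref{eq: chain} are equalities. The last assertion of Proposition \ref{prop: truncations} gives
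\begin{gather*}
\big|\{x\in\T\colon|g(x,0)|>1\}\big|=\Phi(M).
\end{gather*}
We also have $g(0,0)=T_N(\lambda)$ and $\sec(\Phi(M)/4)=\lambda$. Thus the polynomial $e^{iNx/2}g(x,0)$ is extremal in \eqref{eq: TY} and has the form \eqref{eq: TY extremal}. The modulus of \eqref{eq: TY extremal} attains its maximum on $\T$ only at $x_0$, so
\begin{gather}\label{eq: first section}
g(x,0)=T_N\Big(\lambda\cos\frac x2\Big).
\end{gather}

Equality in the middle of \eqref{eq: chain} now shows that $|\{y\colon|F(x,y)|>1\}|=\Phi(u_M(x))$ for almost every $x$. Take such an $x$ with $u_M(x)>0$. Then
\begin{gather*}
\sec\frac{\Phi(u_M(x))}4=\lambda\cos\frac x2,\qquad |F(x,0)|\ge g(x,0)=T_N\Big(\lambda\cos\frac x2\Big).
\end{gather*}
So $F(x,\cdot)$ is also extremal in \eqref{eq: TY}, with the maximum of its modulus at $y=0$. By \eqref{eq: TY extremal}, we have $F(x,y)=c(x)F_\lambda(x,y)$ for all $y$, where $|c(x)|=1$. Comparing with \eqref{eq: first section} we find $\Re c(x)=1$, that is, $c(x)=1$. The polynomials $F$ and $F_\lambda$ agree on a set of positive measure, and therefore coincide. \qed

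\subsection{Extremal entire functions}
The function
\begin{gather}\label{eq: radial}
f_{\sigma,r}(z)=\cos\Big(\sigma\sqrt{z_1^2+\dots+z_d^2-r^2}\Big)
\end{gather}
is entire. It is the radial version of the classical Akhiezer function. For a complex vector $Z=X+iY$ we have
\begin{gather*}
\big(\Im\sqrt{Z\cdot Z}\big)^2=\frac{|Z\cdot Z|-\Re(Z\cdot Z)}2\le|Y|^2 .
\end{gather*}
Taking $Z=(z,ir)$ gives $|f_{\sigma,r}(z)|\le e^{\sigma r}e^{\sigma|\Im z|}$. Hence the spectrum of $f_{\sigma,r}$ lies in the ball $\{|\xi|\le\sigma\}$, and so in $[-\sigma,\sigma]^d$. Clearly $|f_{\sigma,r}(x)|\le1$ for real $x$ with $|x|\ge r$, and $f_{\sigma,r}(0)=\cosh\sigma r$. This completes the proof of Theorem \ref{thm: entire}.

In high dimensions one can do better by using the corners of the cube.

\begin{prop}
The inequality of Theorem \ref{thm: entire} fails for every $d\ge219$.
\end{prop}

\begin{proof}
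Let $f(x)=e^d\prod_{j=1}^d(\sin x_j)/x_j$. Then $f\in\Ber_1(\R^d)$, and Chebyshev's inequality gives
\begin{gather*}
|\{|f|>1\}|\le e^{2d}\Big(\int_\R\min(1,t^{-2})\,dt\Big)^d=(4e^2)^d .
\end{gather*}
A ball of radius $r=2e^2\sqrt d$ contains a cube with side $4e^2$, so this measure is at most $\omega_dr^d$. For $d\ge219>4e^4$ we have $r<d$, and $f(0)=e^d>\cosh r$.
\end{proof}

\section{Examples. Limiting regimes and the uncertainty principle}

\begin{corol}
With error terms that do not depend on $N$, we have
\begin{enumerate}
\item $\displaystyle R_2(N,s)=\cosh\Big((1+o(1))\,\frac N2\sqrt{\frac s\pi}\Big)$ as $s\to0$;
\item $\displaystyle R_2(N,4\pi^2-\delta)=T_N\Big((16+o(1))\,\frac1\delta\log\frac1\delta\Big)$ as $\delta\to0$.
\end{enumerate}
\end{corol}

\begin{proof}
The set $D_{\cosh M}$ is given by $-\log\cos(x/2)-\log\cos(y/2)<\log\cosh M$. Taylor's formula shows that its area is $(4\pi+o(1))M^2$ as $M\to0$, and (1) follows from \eqref{eq: answer}. For (2) we integrate the lengths of the vertical sections of the complement of $D_\lambda$:
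\begin{gather*}
4\pi^2-|D_\lambda|=16\int_0^{\pi/2}\arcsin\min\Big(1,\frac1{\lambda\sin t}\Big)\,dt=\frac{16\log\lambda+O(1)}{\lambda},\qquad\lambda\to\infty .
\end{gather*}
It remains to solve for $\lambda$.
\end{proof}

We turn to the constant in \eqref{eq: AB}. By the inscribed ellipsoid of a parallelepiped $\Pi$ we mean the image of the unit ball under an affine map that takes $[-1,1]^d$ onto $\Pi$.

\begin{thm}\label{thm: uncertainty}
Let $d\in\{1,2,3\}$ and let $\Sigma$ be a measurable subset of a parallelepiped $\Pi\subset\R^d$. Given $s>0$, put $\kappa=(s|\Pi|/\omega_d)^{1/d}$. Then every measurable set $S$ with $|S|=s$ satisfies
\begin{gather*}
A(S,\Sigma)\le2+6\kappa e^{\kappa} .
\end{gather*}
If $\Sigma$ contains the inscribed ellipsoid of $\Pi$, then there is an ellipsoid $S$ with $|S|=s$ and
\begin{gather*}
A(S,\Sigma)\ge c\,(1+\kappa)^{-d}e^{\kappa},
\end{gather*}
where $c>0$ is an absolute constant.
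\end{thm}

\begin{proof}
Modulations and linear changes of the variable preserve both $A(S,\Sigma)$ and $\kappa$. So we may take $\Pi=[-1,1]^d$ and $s=\omega_dr^d$, in which case $\kappa=2r$.

Let $f\in L^2(\R^d)$ have spectrum in $\Pi$, so that $f\in\Ber_1(\R^d)$. Take any $\tau>\int_{\R^d\setminus S}|f|^2$ and define $t>0$ by $t^2=\kappa\tau/(ds)$. Chebyshev's inequality gives
\begin{gather*}
|\{|f|>t\}|\le s+\frac\tau{t^2}=\omega_dr^d\Big(1+\frac d{2r}\Big)\le\omega_d\Big(r+\frac12\Big)^d .
\end{gather*}
Theorem \ref{thm: entire} applied to $f/t$ shows that $|f|^2\le t^2e^{\kappa+1}$. Hence
\begin{gather*}
\|f\|_{L^2(\R^d)}^2\le\tau+st^2e^{\kappa+1}\le B\tau,\qquad B=1+3\kappa e^\kappa .
\end{gather*}
Let $Q_S$ and $\hat Q_\Sigma$ be the orthogonal projections onto the functions supported in $S$ and onto those whose Fourier transforms vanish outside $\Sigma$. We have proved that $\gamma=\|Q_S\hat Q_\Sigma\|$ satisfies $1-\gamma^2\ge1/B$. The norm of the sum of two orthogonal projections is at most one plus the norm of their product. Therefore $2I-Q_S-\hat Q_\Sigma\ge(1-\gamma)I$, and $A(S,\Sigma)\le(1-\gamma)^{-1}\le2B$.

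For the lower bound take $S=\{|x|<r\}$. Since always $A\ge1/2$, we may assume $r>1$. Fix $\chi\in L^2(\R^d)$ with spectrum in the unit ball and $\chi(0)=1$. With the notation \eqref{eq: radial}, put
\begin{gather*}
f(x)=f_{1-1/r,\,r}(x)\,\chi(x/r).
\end{gather*}
Test functions of this form are standard in one variable, see for example Section 3.1 in \cite{Gubkin}. The spectrum of $f$ lies in the unit ball, which is contained in $\Sigma$. We have
\begin{gather*}
\int_{\R^d\setminus S}|f|^2\le r^d\|\chi\|^2_{L^2(\R^d)},\qquad \|f\|^2_{L^2(\R^d)}\ge\frac{(2\pi)^d}{\omega_d}|f(0)|^2=\frac{(2\pi)^d}{\omega_d}\cosh^2(r-1).
\end{gather*}
Inserting $f$ into \eqref{eq: AB} gives the claim.
\end{proof}

\begin{corol}
Let $\Sigma\subset\R^2$ be a convex body invariant under the rotation by $\pi/2$ about the origin, and let $\rho$ be the distance from the origin to $\partial\Sigma$. Then
\begin{gather*}
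\sup_{|S|=\pi r^2}\log A(S,\Sigma)=2\rho r+O(\log(\rho r)),\qquad\rho r\to\infty,
\end{gather*}
and the same asymptotics holds when $S$ is the disc of radius $r$.
\end{corol}

\begin{proof}
A point of $\partial\Sigma$ nearest to the origin and its three rotations give four supporting lines. They bound a square $\Pi\supset\Sigma$ with side $2\rho$, whose inscribed disc lies in $\Sigma$. Theorem \ref{thm: uncertainty} applies with $\kappa=2\rho r$, and the ellipse produced by its proof is a disc.
\end{proof}

\section{Proofs of auxiliary results}\label{sect: auxiliary}

\subsection{Poisson estimate on the real axis}

\begin{proof}[Proof of Lemma \ref{lemma: admissible}]
The function $v(z)=G(g(z))/N$ is continuous and subharmonic in $\Cm$, and $0\le v(z)\le|\Im z|/2+C$. It is $2\pi$-periodic because $g(z+2\pi)=(-1)^Ng(z)$ and $G$ is even. Let $u$ be the restriction of $v$ to $\R$. Define a continuous function $H$ in $\Cm$ by $H=u$ on $\R$ and
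\begin{gather*}
H(x+iy)=(P_{|y|}*u)(x)+|y|/2,\qquad y\ne0 .
\end{gather*}
In each of the two half-planes $v-H$ is subharmonic, bounded above, and zero on the boundary. Hence $v\le H$ in $\Cm$. Since $v=H$ on $\R$, the function $H$ inherits from $v$ the sub-mean value inequality at real points. It is harmonic elsewhere, so it is subharmonic in $\Cm$.

Fix $h>0$. The function
\begin{gather*}
W(z)=H(z+ih/2)-H(z-ih/2)
\end{gather*}
is bounded and superharmonic in the upper half-plane. It is continuous up to $\R$ and vanishes there, because $H(\bar z)=H(z)$. Thus $W\ge0$ in the upper half-plane. At $z=x+ih/2$ this reads $H(x+ih)\ge u(x)$, which is \eqref{eq: admissible}.
\end{proof}

\subsection{From the circle to the line}

\begin{proof}[Proof of Lemma \ref{lemma: line}]
Let $E=\{x\in\R\colon|g(x)|>1\}$ and $M=G(g(0))$. We use the classical periodization of Levitan. For $n\ge1$ put
\begin{gather*}
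\varphi(x)=\Big(\frac{\sin(x/2)}{x/2}\Big)^2,\qquad g_n(x)=\sum_{k\in\Z}\varphi(x+2\pi k)\,g\big(n(x+2\pi k)\big).
\end{gather*}
The integrable function $\varphi(x)g(nx)$ has spectrum in $[-n-1,n+1]$. So $g_n$ is a real trigonometric polynomial of degree at most $n+1$, and $g_n(0)=g(0)$. Since $\sum_k\varphi(x+2\pi k)=1$, the inequality $|g_n(x)|>1$ is possible only if $n(x+2\pi k)\in E$ for some $k$. Therefore $|\{x\in\T\colon|g_n(x)|>1\}|\le|E|/n$. Lemma \ref{lemma: admissible} with $N=2n+2$ and inequality \eqref{eq: length} give
\begin{gather*}
|E|\ge n\,\Phi\Big(\frac M{2n+2}\Big).
\end{gather*}
As $\Phi'(0)=4$, the right-hand side tends to $2M$ when $n\to\infty$.
\end{proof}

\end{document}
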